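\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\into}{\hookrightarrow}
\newcommand{\law}{\mathtt{Law}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spr}{\operatorname{sep}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ceqq}{\coloneqq}
\newcommand{\wien}{\mathrm{P}^{\infty}}
\newcommand{\cond}{\mathrm{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Adm}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
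\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Yamada--Watanabe--Engelbert up to explosion and branching]{The Yamada--Watanabe--Engelbert theorem\\ up to explosion and branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
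\keywords{Yamada--Watanabe theorem, Engelbert theorem, stochastic evolution equations, maximal solutions, non-uniqueness, universal solution map}
\subjclass[2020]{Primary: 60H15, Secondary: 60H05, 60G40}

\begin{abstract}
We prove a Yamada--Watanabe theorem for SPDEs with cylindrical Wiener noise that assumes neither uniqueness nor global existence. Every equation has an explosion time and a branching time, and both are stopping times of the filtration generated by the initial value and the noise. No weak solution outlives the first time, all weak solutions agree with one strong solution until the second, and both times are optimal. In particular, the Yamada--Watanabe--Engelbert equivalence holds for local solutions. The Banach spaces are arbitrary separable ones, also for analytically strong and mild solutions. For global solutions in UMD or martingale type 2 spaces we recover a theorem of Theewis.

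If the solution notion consists of a $\sigma$-finite family of conditions, then the strong solution and the two times are given by universally measurable maps that do not depend on the initial law. These maps can be taken Borel on any given Borel set of initial values with pathwise uniqueness. This extends Kallenberg's theorem on universal solutions. Examples show that the maps need not be Borel in general, and that Kallenberg's theorem fails in Hilbert spaces without $\sigma$-finiteness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The theorem of Yamada and Watanabe \cite{YW}, combined with its converse due to Jacod \cite{Jac} and Engelbert \cite{Eng}, states that for a stochastic differential equation,
\begin{equation}\label{eq:YWE}
\begin{split}
&\text{weak existence $+$ pathwise uniqueness}\\
&\qquad\iff\text{strong existence $+$ joint weak uniqueness.}
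\end{split}
\end{equation}
Kurtz \cite{Kur07,Kur14} proved \eqref{eq:YWE} for abstract stochastic models. Yamada--Watanabe theorems for SPDEs were obtained by Ondrej\'at \cite{Ond04}, by R\"ockner, Schmuland and Zhang \cite{RSZ}, and by Kunze \cite{Kun}. They were unified and extended by Theewis \cite[Th.\ 3.1]{The}, whose theorem is our starting point. It gives \eqref{eq:YWE} for a fixed initial law, on a deterministic time interval. For analytically strong and mild solutions it requires that the stochastic integral takes values in a UMD or martingale type 2 space. Recent extensions concern jump noise \cite{FHK} and rough drivers \cite{Hub}. Another line of work, which we do not pursue, removes the word `joint' from \eqref{eq:YWE}, see \cite{Che,CR}.

Two common situations are outside the scope of \eqref{eq:YWE}. First, many nonlinear SPDEs can only be solved up to a stopping time, see e.g.\ \cite{AV}. If the lifetime is prescribed as a functional of the path, as for SDEs killed at infinity \cite[Chap.\ IV]{IW}, one can add a cemetery state. For general local solutions this does not work. A solution killed at an independent exponential time is again a local solution, and it need not be strong even if pathwise uniqueness holds. In applications one therefore passes through truncated equations that can be solved globally, as in \cite{RZZ}. Second, solutions may be unique for a while and then branch, and in that case \eqref{eq:YWE} gives no strong solution.

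Our main result, Theorem \ref{th:main}, covers both situations. Write $\eta=(u_0,W)$ for the initial value and the noise, and $\tau(u)$ for the lifetime of a solution $u$. We construct a non-anticipative map $F$ and stopping times $\zeta(\eta)$, $\beta(\eta)$ of the filtration of $\eta$, such that every weak solution, on any filtered probability space, satisfies
\begin{equation}\label{eq:intro}
\tau(u)\le\zeta(\eta),\qquad u=F(\eta)\ \text{ on }[0,\tau(u)\wedge\beta(\eta))\qquad\text{a.s.}
\end{equation}
Both times are optimal. There is a sequence of solutions, driven by the same noise, for which $\zeta(\eta)$ is the supremum of the lifetimes and $\beta(\eta)$ is the infimum of the times at which two of them differ. For local solutions there is no existence or uniqueness hypothesis at all. As an illustration, for Tanaka's equation started at $1$ we have $\zeta=\infty$, and $\beta$ is the first zero of $1+W$. The equivalence \eqref{eq:YWE} is the case $\zeta=\beta=\infty$.

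We also obtain the following.
\begin{enumerate}[label=\alph*)]
\item \emph{Local solutions.} Pathwise uniqueness holds if and only if there is a strong solution of which every local weak solution is a restriction. Engelbert's converse holds as well (Theorem \ref{th:main}). For autonomous equations the strong solution satisfies a blow-up alternative (Corollary \ref{cor:autonomous}).
\item \emph{No geometric assumptions.} The UMD and martingale type 2 hypotheses of \cite{The} can be dropped (Corollary \ref{cor:banach}).
\item \emph{One map for all initial laws.} For $\sigma$-finite solution notions (Definition \ref{def:sol}), the triple $(F,\zeta,\beta)$ does not depend on the initial law, and pathwise uniqueness has to be checked only for deterministic initial values (Theorem \ref{th:universal}). This covers analytically strong solutions, analytically weak solutions with countably many test functionals, and mild solutions for which the equation is imposed at almost every time.
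\end{enumerate}
For globally well-posed SDEs in $\R^d$, c) is a theorem of Kallenberg \cite{Kal96}. For well-posed semilinear SPDEs, measurable dependence of the law on the initial value is proved in \cite{Ond05,Kun}. The map in \cite[Cor.\ 3.15]{The} is also independent of the initial law, but there well-posedness is assumed for each initial law under consideration, and joint measurability is not obtained.

One might hope for a single \emph{Borel} triple, for \emph{every} solution notion. Both parts of this statement are false. The triple in c) is universally measurable, and it can be chosen Borel on any given Borel set of initial values with pathwise uniqueness. However, there is an ODE in $\R^4$ for which no Borel map represents the solution at all well-posed initial values (Example \ref{ex:notBorel}). Moreover, for the usual analytically weak and mild solution notions in a Hilbert space, which involve uncountably many null sets, well-posedness for all deterministic initial values does not imply pathwise uniqueness for random ones (Example \ref{ex:notsigma}).

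To prove \eqref{eq:intro}, we consider the support of the conditional law of a solution given $\eta$. We then choose a mixture of solutions for which the paths in this support live longest and split earliest. Several classical ideas are used along the way: the conditionally independent coupling of \cite{YW,Kur14}, the law-dependent representation of limits in probability from \cite[Prop.\ 5.32]{Kal21} and \cite[\S3.2]{The}, and the compactness of randomized stopping times of Baxter and Chacon \cite{BC}. For b) we use the link between extremality and martingale representation \cite{Dou,JY}, and the idea of decomposing a law into extremal ones \cite{JY,WW}.

\subsection*{Overview of the paper}
Section \ref{sec:prelim} treats paths with a lifetime, their joint laws with the noise, and stochastic integration in arbitrary Banach spaces. Section \ref{sec:setting} introduces the solution notions. The main results are stated and proved in Section \ref{sec:main}, which ends with the two counterexamples. Appendix \ref{app} lists the measure theoretic facts that we use.

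\subsection*{Notation}
\begin{itemize}
\item $\BB(E)$ and $\PP(E)$ are the Borel sets and the Borel probability measures of a Polish space $E$. The set $\PP(E)$ carries the weak topology, and $\phi\#\kappa$ is a pushforward measure.
\item $Z$ is a real separable Banach space, and $(z_j^*)\subset Z^*$ is a sequence separating its points.
\item $\A$ is the $\sigma$-algebra on $Z$ generated by the analytic sets.
\item $U$ is a real separable Hilbert space with orthonormal basis $(e_k)_{k\in\N}$. Finite-dimensional $U$ only changes the notation.
\item $\W\ceqq\{w\in C(\R_+;\R^\infty):w(0)=0\}$ and $\Delta_tw\ceqq w(t+\cdot)-w(t)$.
\item $\wien\in\PP(\W)$ is the law of a sequence of independent standard Brownian motions.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Killed paths}

Let $\X$ be the set of continuous maps $x\colon[0,\tau(x))\to Z$, where $\tau(x)\in[0,\infty]$ is the \emph{lifetime} of $x$. The empty path is included, and no limit at $\tau(x)$ is required. For $r\in[0,\infty]$, let $k_rx$ be the restriction of $x$ to $[0,r\wedge\tau(x))$. We call $k_rx$ a \emph{killing} of $x$.

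\begin{lemma}\label{lem:top}
There is a Polish topology on $\X$ for which $\tau$ is continuous, $(r,x)\mapsto k_rx$ is continuous on $[0,\infty]\times\X$, and $(t,x)\mapsto x(t)$ is continuous on $\{t<\tau(x)\}$.
\end{lemma}
\begin{proof}
Put $\psi(t,r)\ceqq(e^{-t}-e^{-r})^+$. Define $\hat x\in C_0(\R_+;Z)$ by
\[
\hat x(t)\ceqq\psi(t,\tau(x))\frac{x(t)}{1+\|x(t)\|}\quad\text{for }t<\tau(x),\qquad \hat x(t)\ceqq0\quad\text{otherwise}.
\]
Then $x\mapsto(\tau(x),\hat x)$ is a bijection onto the set of $(r,y)\in[0,\infty]\times C_0(\R_+;Z)$ such that $\|y(t)\|\le\psi(t,r)$ for all $t$, with strict inequality whenever $\psi(t,r)>0$. This set arises from a closed set by removing the closed sets $\{(r,y):\|y(t)\|\ge\psi(t,r)\ge1/n\text{ for some }t\}$, $n\in\N$. Hence it is a $G_\delta$, and we transfer its Polish topology to $\X$.

Evaluation is continuous since $x(t)=\hat x(t)/(\psi(t,\tau(x))-\|\hat x(t)\|)$. Killing at $r$ multiplies $\hat x(t)$ by $\psi(t,r\wedge\tau)/\psi(t,\tau)\in[0,1]$, where $\tau=\tau(x)$. This factor is uniformly continuous in $(t,r,\tau)$ on the compact set $\{\psi(t,\tau)\ge\varepsilon\}$, and $\|\hat x(t)\|\le\varepsilon$ outside that set. Thus killing is jointly continuous.
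\end{proof}

By \ref{A:LS}, $\BB(\X)$ is generated by $\tau$ and the evaluations at rational times. Define the \emph{separation time}
\[
\spr(x,y)\ceqq\inf\{t<\tau(x)\wedge\tau(y):x(t)\ne y(t)\},\qquad\inf\varnothing\ceqq\infty.
\]
The sets $\{\tau>t\}\subset\X$ and $\{\spr<t\}\subset\X^2$ are open. For non-empty $A\subset\X$, put
\[
\zeta_A\ceqq\sup_{x\in A}\tau(x),\qquad\beta_A\ceqq\inf_{x,y\in A}\spr(x,y).
\]
If $t<\zeta_A\wedge\beta_A$, then some path in $A$ is alive at time $t$, and all such paths agree on $[0,t]$. Hence there is a unique $F_A\in\X$ with
\begin{equation}\label{eq:trunk}
\tau(F_A)=\zeta_A\wedge\beta_A,\qquad x=F_A\text{ on }[0,\tau(x)\wedge\beta_A)\quad\text{for all }x\in A.
\end{equation}
The triple $(F_A,\zeta_A,\beta_A)$ does not change if $A$ is replaced by its closure. For $\kappa\in\PP(\X)$, we write $(F_\kappa,\zeta_\kappa,\beta_\kappa)$ for the triple of $\supp\kappa$. Note that $F_{\delta_x}=x$.

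\begin{lemma}\label{lem:trunk}
The map $\kappa\mapsto(F_\kappa,\zeta_\kappa,\beta_\kappa)$ is Borel. For each $t$, the triple $(k_tF_\kappa,\zeta_\kappa\wedge t,\beta_\kappa\wedge t)$ is a Borel function of $k_t\#\kappa$.
\end{lemma}
\begin{proof}
An open set meets the support if and only if it has positive measure. Therefore
\begin{equation}\label{eq:ess}
\zeta_\kappa>s\iff\kappa(\tau>s)>0,\qquad\beta_\kappa<s\iff(\kappa\otimes\kappa)(\spr<s)>0.
\end{equation}
For $s<\zeta_\kappa\wedge\beta_\kappa$ and $G\in\BB(Z)$, we have $F_\kappa(s)\in G$ if and only if $\kappa(\tau(x)>s,\,x(s)\in G)>0$. These conditions are Borel in $\kappa$, and for $s<t$ they are unchanged if $\kappa$ is replaced by $k_t\#\kappa$.
\end{proof}

\subsection{Compatible laws}

A \emph{basis} is a filtered probability space $(\Om,\F,\P,(\F_t))$ satisfying the usual conditions, together with an \emph{input} $\eta=(u_0,W)$. Here $u_0$ is $Z$-valued and $\F_0$-measurable, $W=(W^k)$ is $\W$-valued and adapted, and for every $t$, $\Delta_tW$ has law $\wien$ and is independent of $\F_t$. We identify $W$ with the cylindrical Brownian motion $\sum_kW^ke_k$, and we call $\law(u_0)$ the \emph{initial law}. The completed filtration generated by $u_0$ and $W$ is right-continuous. We call it the \emph{filtration of $\eta$}.

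A random variable $u\colon\Om\to\X$ is \emph{adapted} if $k_tu$ is $\F_t$-measurable for every $t$. Then $\tau(u)$ is a stopping time.

On $\X\times Z\times\W$, put $\pi_t(x,z,w)\ceqq(k_tx,z,w(\cdot\wedge t))$. Following \cite{Kur14}, we call a probability measure $P$ on this space \emph{compatible} if
\begin{equation}\label{eq:comp}
\int g(\pi_t)\Big(h(\Delta_tw)-\int h\dd\wien\Big)\dd P=0
\end{equation}
for all $t\ge0$ and all bounded continuous $g,h$. It suffices to require this for rational $t$ and for fixed countable families of $g$ and $h$. The set $\HH$ of compatible laws is closed, and it is stable under mixtures. It consists precisely of the laws of $(u,\eta)$ with $u$ adapted on some basis, as one sees by taking the usual augmentation of $(\sigma(\pi_t))$. Let $\HH_\mu$ be the set of $P\in\HH$ under which $z$ has law $\mu$. Under such $P$, the pair $(z,w)$ has law $\mu\otimes\wien$. The same definitions apply with $\X^2$ or $\X^\N$ in place of $\X$.

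By Lemma \ref{lem:kernel}, we can fix a Borel map $K\colon\HH\times Z\times\W\to\PP(\X)$ such that $K(P,\cdot)$ is a conditional law of $x$ given $(z,w)$ under $P$, for every $P$. We abbreviate
\[
(F_P,\zeta_P,\beta_P)(z,w)\ceqq(F_\kappa,\zeta_\kappa,\beta_\kappa),\qquad\kappa=K(P,z,w).
\]

\begin{lemma}\label{lem:comp}
Let $P,P_1,P_2,\ldots\in\HH_\mu$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:c1} For every $t$, $k_t\#K(P,z,w)$ is $\mu\otimes\wien$-a.e.\ equal to a Borel function of $(z,w(\cdot\wedge t))$.
\item\label{it:c2} For $\mu$-a.e.\ $z$, the conditional law of $P$ given $z$ belongs to $\HH_{\delta_z}$. This also holds with $\X^2$ in place of $\X$.
\item\label{it:c3} On some basis there are adapted $u_1,u_2,\ldots$, conditionally independent given $\eta$, with $\law(u_n,\eta)=P_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{it:c1} holds because $(z,w)$ is determined by $(z,w(\cdot\wedge t))$ and $\Delta_tw$, and the latter is independent of $\pi_t$. For \ref{it:c2}, multiply $g$ by an arbitrary function of $z$ in each of the countably many identities \eqref{eq:comp}. For \ref{it:c3}, equip $\X^\N\times Z\times\W$ with the measure $\bigotimes_nK(P_n,z,w)(\ddd x_n)\,\mu(\ddd z)\,\wien(\ddd w)$. By \ref{it:c1}, the conditional law of $(k_tx_n)_n$ given $(z,w)$ depends only on $(z,w(\cdot\wedge t))$. Hence $\Delta_tw$ is independent of $((k_tx_n)_n,z,w(\cdot\wedge t))$.
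\end{proof}

\subsection{Stochastic integration in arbitrary Banach spaces}

Let $G,G_n$ be progressive processes with paths in $L^2(\R_+;U)$. We use two standard facts. First,
\begin{equation}\label{eq:lenglart}
\P\Big(\sup_t\Big|\int_0^t\la G,\ddd W\ra\Big|>\varepsilon,\ \|G\|_{L^2}^2\le\delta\Big)\le\delta/\varepsilon^2.
\end{equation}
Second, $\int_0^\cdot\la G_n,\ddd W\ra\to0$ uniformly in probability if and only if $\|G_n\|_{L^2}\to0$ in probability. We call this the It\^o homeomorphism.

If a progressive $G$ is not a.s.\ square integrable, we still define its integral on the event $\{G\in L^2(\R_+;U)\}$. On $\{\|G\|_{L^2}^2\le n\}$ it is the integral of $G(s)\one\{\int_0^s\|G\|^2\dd r\le n\}$. This is consistent by \eqref{eq:lenglart}.

An \emph{elementary process} with values in $\LL(U,Y)$ is a finite sum of processes $\one_{(r,s]\times A}\la\cdot,h\ra y$, with $A\in\F_r$, $h\in U$ and $y\in Y$. Its integral is defined in the obvious way.

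\begin{definition}\label{def:int}
Let $Y$ be a separable Banach space and $t<\infty$. Let $\phi\colon[0,t]\times\Om\to\LL(U,Y)$ be such that $\phi h$ is progressive for all $h\in U$, and let $M$ be a continuous adapted $Y$-valued process.
\begin{itemize}
\item $\phi$ is \emph{weakly integrable} with integral $M$ if for every $y^*\in Y^*$, a.s.,
\begin{equation}\label{eq:weakint}
\phi^*y^*\in L^2(0,t;U)\quad\text{and}\quad\la M,y^*\ra=\int_0^\cdot\la\phi^*y^*,\ddd W\ra.
\end{equation}
\item $\phi$ is \emph{stochastically integrable} with integral $M$ if there are elementary $\phi_n$ such that $\la\phi_nh,y^*\ra\to\la\phi h,y^*\ra$ in measure for all $h,y^*$, and $\int_0^\cdot\phi_n\dd W\to M$ in probability in $C([0,t];Y)$.
\end{itemize}
\end{definition}

The second notion is that of \cite{NVW08} and \cite[Def.\ 1.10]{The}. It implies the first by the It\^o homeomorphism. In UMD spaces the converse is studied in \cite{NVW07,OV}.

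\begin{lemma}\label{lem:separating}
It suffices to verify \eqref{eq:weakint} for a set of functionals that separates the points of $Y$.
\end{lemma}
\begin{proof}
The functionals satisfying \eqref{eq:weakint} form a weak$^*$ dense subspace $V$. Let $y_n^*\in V$ converge weak$^*$ to $y^*$. The convergence is uniform on compact sets, so $\la M,y_n^*\ra\to\la M,y^*\ra$ uniformly. By the It\^o homeomorphism, $(\phi^*y_n^*)$ converges in probability in $L^2(0,t;U)$. The limit is $\phi^*y^*$, since $\phi^*y_n^*\to\phi^*y^*$ weakly at each point. Thus $y^*\in V$. As $Y$ is separable, the Krein--\v Smulian theorem shows that $V$ is weak$^*$ closed, so $V=Y^*$.
\end{proof}

We say that a basis has the \emph{representation property} if $L^1(\F_0)$ and the variables
\begin{equation}\label{eq:incr}
\one_A(W^k(s)-W^k(r)),\qquad k\in\N,\ r<s,\ A\in\F_r,
\end{equation}
span a dense subspace of $L^1(\F_\infty)$. The filtration of $\eta$ has this property, by It\^o's representation theorem.

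\begin{theorem}\label{th:rep}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:r1} On a basis with the representation property, every weakly integrable process is stochastically integrable, for every separable Banach space $Y$.
\item\label{it:r2} Let $(u_n)$ be a sequence of adapted $\X$-valued random variables on a basis. Then there are adapted $(u_n')$ on a basis with the representation property such that $\law((u_n'),\eta')=\law((u_n),\eta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{it:r1}: Extend $M$ constantly after $t$ and let $\varepsilon>0$. Stopping $M$ when its norm reaches a large level gives a bounded martingale $N$ with $N(0)=0$ and $\P(N\ne M)<\varepsilon$. Approximate $N(t)$ by a simple function, and apply the representation property to its indicators. This gives $\xi\in L^1(\F_0;Y)$ and an elementary $\psi$ with $\E\|N(t)-\xi-\int_0^\infty\psi\dd W\|<\varepsilon$. Conditioning on $\F_0$ yields $\E\|\xi\|<\varepsilon$. By Doob's inequality,
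\[
\P\Big(\sup_s\Big\|N(s)-\int_0^s\psi\dd W\Big\|>\sqrt\varepsilon\Big)\le2\sqrt\varepsilon.
\]
So there are elementary $\phi_n$ with $\int_0^\cdot\phi_n\dd W\to M$ in probability in $C([0,t];Y)$. The It\^o homeomorphism gives $\phi_n^*y^*\to\phi^*y^*$ in probability in $L^2(0,t;U)$, as required.

\ref{it:r2}: In this proof, $\HH$ denotes the compatible laws on $E\ceqq\X^\N\times Z\times\W$. Let $P\ceqq\law((u_n),\eta)$ and
\[
\RR\ceqq\Big\{\lambda\in\PP(\HH):\int Q\,\lambda(\ddd Q)=P\Big\}.
\]
This set is closed and contains $\delta_P$. Choose compact $C_n\subset E$ with $P(C_n^c)\le\varepsilon4^{-n}$. By Markov's inequality, every $\lambda\in\RR$ gives mass at least $1-\varepsilon$ to the compact set $\{Q\in\HH:Q(C_n^c)\le2^{-n}\text{ for all }n\}$. Hence $\RR$ is compact. Let $(f_i)$ be continuous functions on $E$, bounded by $1$, that separate probability measures. Put $\Phi(Q)\ceqq\sum_i2^{-i}(\int f_i\dd Q)^2$, and choose $\lambda\in\RR$ that maximizes $\int\Phi\dd\lambda$.

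Equip $\HH\times E$ with the measure $\P'(\ddd Q,\ddd\om)\ceqq Q(\ddd\om)\lambda(\ddd Q)$ and with the usual augmentation of $\G_t\ceqq\sigma(Q,\pi_t)$. With the coordinates $(z,w)$ as input this is a basis, and $\om$ has law $P$. Let $h$ be a Borel function on $\HH\times E$ with $|h|\le1$ that annihilates $L^1(\G_0)$ and the variables \eqref{eq:incr} with $A\in\G_r$. By the Hahn--Banach theorem, it suffices to show that $h=0$ a.s.

Put $Q^\pm\ceqq(1\pm h(Q,\cdot))Q$. Test $h$ against functions of $Q$, and against their products with the variables \eqref{eq:incr}, where $r,s$ are rational and $A$ runs through a countable algebra generating $\sigma(\pi_r)$. It follows that for $\lambda$-a.e.\ $Q$, the measures $Q^\pm$ are probability measures under which every $w^k$ is a $(\sigma(\pi_t))$-martingale. Since $Q^\pm\le2Q$, the quadratic covariations of the $w^k$ are unchanged. L\'evy's characterization gives $Q^\pm\in\HH$. Thus the average of the laws of $Q^+$ and $Q^-$ under $\lambda$ belongs to $\RR$. Now
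\[
\tfrac12\big(\Phi(Q^+)+\Phi(Q^-)\big)=\Phi(Q)+\sum_i2^{-i}\Big(\int f_i\,h(Q,\cdot)\dd Q\Big)^2.
\]
By maximality, the last sum vanishes for $\lambda$-a.e.\ $Q$. For such $Q$ we have $Q^+=Q$, so $h=0$ $\P'$-a.s.
\end{proof}

\section{Assumptions and solution notion}\label{sec:setting}

The equations we have in mind are
\begin{equation}\label{SPDE}
\ddd u(t)=b(t,u)\dd t+\sigma(t,u)\dd W(t),\qquad u(0)=u_0,
\end{equation}
and, for a strongly measurable family of operators $S(t,s)\in\LL(Z)$,
\begin{equation}\label{mild}
u(t)=S(t,0)u_0+\int_0^tS(t,s)b(s,u)\dd s+\int_0^tS(t,s)\sigma(s,u)\dd W(s).
\end{equation}
Each of the usual solution notions prescribes relations between the path up to a time $t$ and some scalar stochastic integrals. We take such relations, called \emph{tests}, as the data.

\begin{assumption}\label{ass}
A \emph{solution class} $\cond$ is given. It consists of
\begin{itemize}
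\item a standard Borel space $\Theta$, a measure $m$ on $\Theta$, and a Borel map $\Theta\ni\theta\mapsto t_\theta\in(0,\infty)$,
\item Borel maps $g_j\colon\Theta\times\R_+\times\X\to U$, $j\in\N$,
\item a Borel set $B\subset\Theta\times\X\times\W$,
\item an arbitrary set $\Gamma\subset\PP(\X\times Z\times\W)$.
\end{itemize}
\end{assumption}

The measure $m$ need not be $\sigma$-finite. In particular, it may be the counting measure of any subset of $\Theta$. Put
\[
G_j^\theta(s,x)\ceqq\one_{\{s<t_\theta\}}g_j(\theta,s,k_sx),\qquad A_\theta\ceqq\{x:\tau(x)>t_\theta,\ G_j^\theta(\cdot,x)\in L^2(\R_+;U)\text{ for all }j\}.
\]
If $u$ is adapted, then $s\mapsto k_su$ is continuous and adapted, so $G_j^\theta(\cdot,u)$ is progressive. On $\{u\in A_\theta\}$ we can thus define the $\W$-valued random variable
\[
I^\theta\ceqq\Big(\int_0^\cdot\la G_j^\theta(s,u),\ddd W(s)\ra\Big)_{j\in\N}.
\]
We say that $u$ \emph{fails test $\theta$} on the event
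\[
\{\tau(u)>t_\theta\}\setminus\{u\in A_\theta,\ (\theta,k_{t_\theta}u,I^\theta)\in B\}.
\]

\begin{definition}\label{def:sol}
A \emph{weak solution} is an adapted $u$ on a basis such that
\begin{itemize}
\item $u(0)=u_0$ a.s.\ on $\{\tau(u)>0\}$,
\item for $m$-a.e.\ $\theta$, $u$ fails test $\theta$ with probability zero,
\item $\law(u,\eta)\in\Gamma$.
\end{itemize}
It is a \emph{strong solution} if moreover $u$ is a.s.\ equal to a Borel function of $\eta$. We write $\Sol$ for the set of laws $\law(u,\eta)$ of weak solutions, and $\Sol_\mu\ceqq\Sol\cap\HH_\mu$. The class $\cond$ is called
\begin{itemize}
\item \emph{local} if $\Gamma=\PP(\X\times Z\times\W)$,
\item \emph{global} if $P(\tau(x)=\infty)=1$ for all $P\in\Gamma$,
\item \emph{$\sigma$-finite} if $m$ is $\sigma$-finite and $\Gamma=\{P:\int f(x)\dd P<\infty\}$ for a Borel map $f\colon\X\to[0,\infty]$.
\end{itemize}
\end{definition}

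Since $f$ may take the value $\infty$, it can encode almost sure conditions as well as moment conditions. For local $\sigma$-finite classes we take $f=0$. In a local class the empty path is a solution, so $\Sol_\mu\neq\varnothing$ for every $\mu$.

Write $P\preceq Q$ if there are random variables $v,\eta,\rho$ with $\law(v,\eta)=Q$ and $\law(k_\rho v,\eta)=P$.

\begin{definition}\label{def:uniq}
Let $\mu\in\PP(Z)$.
\begin{itemize}
\item \emph{Pathwise uniqueness} holds for $\mu$ if $\spr(u,v)=\infty$ a.s.\ for any two weak solutions on the same basis with initial law $\mu$.
\item \emph{Joint weak uniqueness} holds for $\mu$ if for all $P,Q\in\Sol_\mu$ there is an $R\in\Sol_\mu$ with $P\preceq R$ and $Q\preceq R$.
\item A solution with law $P$ is \emph{maximal} if $P\preceq Q\in\Sol$ implies $P=Q$.
\end{itemize}
\end{definition}

In a global class, $\preceq$ is equality on $\Sol$. Then every solution is maximal, and the two uniqueness notions have their usual meaning.

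\begin{example}[Global solutions]\label{ex:global}
As in \cite[Ass.\ 2.1]{The}, let $T\in(0,\infty]$, let $\bar I_T\ceqq[0,T]\cap\R$, let $Y\into Z$ be a separable Banach space, and let $\B\into C(\bar I_T;Z)$ be Polish. Let $b$ and $\sigma$ be non-anticipative coefficients on $(0,T)\times\B$ with values in $Z$ and $\LL(U,Y)$, such that $b$ and all $\sigma(\cdot)h$ are Borel. Extending paths constantly after $T$, we view $\B$ as a Borel subset of $\{\tau=\infty\}$. By Lemma \ref{lem:factor}, $b(s,x)$ and $\sigma(s,x)e_k$ are Borel functions of $(s,k_sx)$. Note also that for $0<t<\tau(x)$, the value $x(t)$ is the left limit of $k_tx$ at $t$. We use $\Gamma$ to require $u\in\B$ a.s., and to impose any further conditions on the law of $u$.
\begin{enumerate}[label=\alph*),ref=\alph*)]
\item\label{ex:weak} \emph{Analytically weak solutions} with test functionals $D\subset Z^*$. Take $\theta=(t,z^*)$, with the weak$^*$ Borel structure on $Z^*$, and $t_\theta=t$, $g_1=\sigma^*z^*$, $g_j=0$ for $j>1$. The set $B$ states that $\la b,z^*\ra$ is integrable on $(0,t)$ and that the integrated equation \eqref{SPDE}, paired with $z^*$, holds at time $t$. Let $m$ count the pairs with $z^*\in D$ and with $t<T$ rational or $t=T<\infty$. By continuity the equation then holds at all times. If $D$ is countable, $m$ is $\sigma$-finite.
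\item\label{ex:strong} \emph{Analytically strong solutions.} Use \ref{ex:weak} with $D=\{z_j^*:j\in\N\}$. Add the Borel conditions that $b(\cdot,u)\in L^1_\loc(\bar I_T;Z)$ and that $M\ceqq u-u(0)-\int_0^\cdot b(s,u)\dd s$ is continuous in $Y$. By Lemma \ref{lem:separating}, the tests then say exactly that $\sigma(\cdot,u)$ is weakly integrable with integral $M$ on bounded intervals. Here $m$ is $\sigma$-finite.
\item\label{ex:mild} \emph{Mild solutions.} Take $\theta=t_\theta=t$ and $g_j=\sigma^*S(t,s)^*z_j^*$. The set $B$ states that $S(t,\cdot)b\in L^1(0,t;Z)$, that $I^\theta=(\la M,z_j^*\ra)_j$ for some $M\in C(\R_+;Z)$, and that \eqref{mild} holds with $M(t)$ as its last term. This is a Borel condition by \ref{A:LS}. Counting measure imposes it for every $t$. Lebesgue measure imposes it for a.e.\ $t$, and is $\sigma$-finite. Sometimes rational $t$ suffice to obtain every $t$, because both sides of \eqref{mild} are continuous in probability. This happens if $S$ is strongly continuous, $Z$ has martingale type 2, and $\Gamma$ requires $b(\cdot,u)\in L^1_\loc(\bar I_T;Z)$ and $\sigma(\cdot,u)\in L^2_\loc(\bar I_T;\gamma(U,Z))$. \emph{Weakly mild solutions} are obtained by inserting $S$ in \ref{ex:weak} and counting all $t$.
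\end{enumerate}
Thus all solution notions of \cite[Def.\ 2.5]{The} are global classes. The integrability conditions used there for analytically strong solutions are Borel \cite[Lem.\ 3.3]{The}, so those classes are $\sigma$-finite.
\end{example}

\begin{example}[Local solutions]\label{ex:local}
Let $X,X_1,Y\into Z$ be separable Banach spaces and $p\in[1,\infty)$. Let $b$ and $\sigma$ be as above, but now given as functions of $(s,k_sx)$ for all $x\in\X$. Let $\Adm$ be the Borel set consisting of the empty path and all $x$ with $0<r\ceqq\tau(x)<\infty$ such that, after continuous extension to $r$,
\begin{gather*}
x\in C([0,r];X)\cap L^p(0,r;X_1),\qquad b(\cdot,x)\in L^1(0,r;Z),\\
\sigma(\cdot,x)^*z_j^*\in L^2(0,r;U)\text{ for all }j,\qquad x-x(0)-\int_0^\cdot b(s,x)\dd s\in C([0,r];Y).
\end{gather*}
Conditions such as $\sigma(\cdot,x)\in L^2(0,r;\gamma(U,Y))$ may be added. Use the tests of Example \ref{ex:global}\ref{ex:strong} for all rational $t>0$, include `$k_tu\in\Adm$' in $B$, and impose no condition $\Gamma$. This local $\sigma$-finite class describes the analytically strong solutions of \eqref{SPDE} on stochastic intervals $[0,\tau)$. The other notions in Example \ref{ex:global} are localized in the same way.
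\end{example}

\begin{remark}
Local solutions are often defined through a localizing sequence, as in \cite{AV}. Every solution $u$ in Example \ref{ex:local} has one. Indeed, the set $\{(t,\om):t\le\tau(u),\ k_tu\notin\Adm\}$ is predictable and is contained in the graph of $\tau(u)$. Hence it is the graph of a predictable time $\rho>0$, which has an announcing sequence $(\rho_n)$, see \cite[Chap.\ IV]{DM}. The stopping times $\tau_n\ceqq\tau(u)\wedge\rho_n\wedge n$ increase to $\tau(u)$ and satisfy $k_{\tau_n}u\in\Adm$. By continuity, the equation holds on $[0,\tau_n]$. In particular, pathwise uniqueness has to be verified only for solutions on closed stochastic intervals.
\end{remark}

\section{The Yamada--Watanabe--Engelbert theorem up to explosion and branching}\label{sec:main}

We call a map $F\colon Z\times\W\to\X$ \emph{non-anticipative} if $k_tF(z,w)=k_tF(z,w')$ whenever $w=w'$ on $[0,t]$. No exceptional set is allowed here. Our main result is the following.

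\begin{theorem}\label{th:main}
Let Assumption \ref{ass} hold and let $\mu\in\PP(Z)$. Suppose that $\Sol_\mu\ne\varnothing$, which is automatic if $\cond$ is local. Then there are Borel maps $F\colon Z\times\W\to\X$ and $\zeta,\beta\colon Z\times\W\to[0,\infty]$, unique up to $\mu\otimes\wien$-null sets, with the following properties on bases with initial law $\mu$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:m1} $F$ is non-anticipative, $\zeta(\eta)$ and $\beta(\eta)$ are stopping times of the filtration of $\eta$, and $\tau(F(\eta))=\zeta(\eta)\wedge\beta(\eta)$ a.s.
\item\label{it:m2} Every weak solution $u$ satisfies a.s.
\[
\tau(u)\le\zeta(\eta),\qquad u=F(\eta)\text{ on }[0,\tau(u)\wedge\beta(\eta)).
\]
\item\label{it:m3} On some basis with the representation property there are weak solutions $u_1,u_2,\ldots$ such that a.s.
\[
\zeta(\eta)=\sup_n\tau(u_n),\qquad\beta(\eta)=\inf_{n,n'}\spr(u_n,u_{n'}).
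\]
\item\label{it:m4} If $\cond$ is local, then $F(\eta)$ is a strong solution on every basis.
\end{enumerate}
Moreover, if $\cond$ is local or global, then for every $\mu\in\PP(Z)$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} $\Sol_\mu\ne\varnothing$ and pathwise uniqueness holds for $\mu$.
\item\label{it:b} There is a maximal strong solution with initial law $\mu$, and joint weak uniqueness holds for $\mu$.
\item\label{it:c} There is a non-anticipative Borel map $F$ such that on every basis with initial law $\mu$, $F(\eta)$ is a solution, and every weak solution is a.s.\ a killing of $F(\eta)$.
\item\label{it:d} $\Sol_\mu\ne\varnothing$ and $\beta=\infty$ $\mu\otimes\wien$-a.e.
\end{enumerate}
In \ref{it:a}, it suffices to have pathwise uniqueness on bases with the representation property.
\end{theorem}

We call $\zeta$ the \emph{explosion time} and $\beta$ the \emph{branching time}. The second result removes the dependence on $\mu$.

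\begin{theorem}\label{th:universal}
Let $\cond$ be $\sigma$-finite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:u1} There is one $\A\otimes\BB(\W)$-measurable triple $(F,\zeta,\beta)$, with $F$ non-anticipative, that agrees $\mu\otimes\wien$-a.e.\ with the triple of Theorem \ref{th:main} for every $\mu$ with $\Sol_\mu\neq\varnothing$.
\end{enumerate}
Suppose in addition that $\cond$ is local or global.
\begin{enumerate}[label=\textup{(\roman*)},resume]
\item\label{it:u2} Condition \ref{it:a} holds for $\mu$ if and only if it holds for $\delta_z$ for $\mu$-a.e.\ $z$, and $\int f(F)\dd(\mu\otimes\wien)<\infty$.
\item\label{it:u3} Let $Z_0\in\BB(Z)$, and suppose that pathwise uniqueness holds for $\delta_z$ for every $z\in Z_0$. Then the triple in \ref{it:u1} can be chosen Borel on $Z_0\times\W$.
\end{enumerate}
\end{theorem}

If there is no moment condition, that is, if $f$ takes only the values $0$ and $\infty$, then the integral condition in \ref{it:u2} follows from the condition on the $\delta_z$.

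In Subsection \ref{sub:laws} we express the tests in terms of laws. Subsection \ref{sub:max} contains the maximization argument, and Subsection \ref{sub:proofs} the proofs of the theorems and two corollaries. Subsection \ref{sub:sharp} shows that Theorem \ref{th:universal} is sharp.

\subsection{The set of solution laws}\label{sub:laws}

\begin{lemma}\label{lem:tests}
Let Assumption \ref{ass} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:t1} There is a Borel map $d\colon\Theta\times\HH\to[0,1]$ such that every adapted $u$ fails test $\theta$ with probability $d(\theta,\law(u,\eta))$. In particular, an adapted $u$ is a weak solution if and only if $\law(u,\eta)\in\Sol$.
\item\label{it:t2} Let $u,v$ be adapted on one basis. Then a.s.\ on $\{t_\theta<\tau(u)\wedge\tau(v),\ k_{t_\theta}u=k_{t_\theta}v\}$, either both or neither of them fail test $\theta$.
\item\label{it:t3} Let $\cond$ be $\sigma$-finite. Then $\Sol$ is Borel. If $\lambda\in\PP(\HH)$ and $P=\int Q\,\lambda(\ddd Q)$, then
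\[
P\in\Sol\iff\lambda(\Sol)=1\ \text{ and }\int f\dd P<\infty.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $n\in\N$, define a step function $G_j^{\theta,n}(\cdot,x)$ as follows. It vanishes on $[0,2^{-n}]$. On $(i2^{-n},(i+1)2^{-n}]$, $i\ge1$, it is the orthogonal projection onto $\mathrm{span}\{e_1,\ldots,e_n\}$ of
\[
2^n\int_{(i-1)2^{-n}}^{i2^{-n}}G_j^\theta(s,x)\dd s,
\]
where a non-existent integral is replaced by $0$. The integrals of these step functions against $w$ are finite sums. They define a Borel map $I_n(\theta,x,w)\in\W$ that depends on $x$ only through $k_{t_\theta}x$.

For $x\in A_\theta$ we have $G_j^{\theta,n}(\cdot,x)\to G_j^\theta(\cdot,x)$ in $L^2(\R_+;U)$. If $u$ is adapted, then $G_j^{\theta,n}(\cdot,u)$ is progressive. Hence \eqref{eq:lenglart} gives
\begin{equation}\label{eq:In}
I_n(\theta,u,W)\to I^\theta\quad\text{in probability on }\{u\in A_\theta\}.
\end{equation}
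This proves \ref{it:t2}.

Fix a complete metric $d_\W$ on $\W$. For $P\in\HH$ and $i\in\N$, let $n_i(\theta,P)$ be the least $n\ge i$ such that
\[
P\big(x\in A_\theta,\ d_\W(I_{n'}(\theta,x,w),I_{n''}(\theta,x,w))>2^{-i}\big)\le2^{-i}\quad\text{for all }n',n''\ge n.
\]
This number is finite by \eqref{eq:In}, non-decreasing in $i$, and Borel in $(\theta,P)$. Let $I(\theta,P,x,w)$ be the limit of $I_{n_i(\theta,P)}(\theta,x,w)$ as $i\to\infty$ if it exists, and $0$ otherwise. Then $I$ is Borel. By the Borel--Cantelli lemma, the limit exists $P$-a.s.\ on $\{x\in A_\theta\}$, and by \eqref{eq:In} it is a version of $I^\theta$. So \ref{it:t1} holds with
\[
d(\theta,P)\ceqq P(\tau(x)>t_\theta)-P\big(x\in A_\theta,\ (\theta,k_{t_\theta}x,I(\theta,P,x,w))\in B\big).
\]

For \ref{it:t3}, note that $P\mapsto\int d(\theta,P)\,m(\ddd\theta)$ is Borel since $m$ is $\sigma$-finite. The other conditions in Definition \ref{def:sol} are Borel as well, so $\Sol$ is Borel. Let $P=\int Q\,\lambda(\ddd Q)$ and fix $\theta$. For $\lambda$-a.e.\ $Q$, the sequence $I_{n_i(\theta,P)}(\theta,\cdot)$ converges to $I(\theta,P,\cdot)$ $Q$-a.s.\ on $\{x\in A_\theta\}$. By \eqref{eq:In} under $Q$, this limit is $Q$-a.s.\ equal to $I(\theta,Q,\cdot)$ there. Therefore $d(\theta,P)=\int d(\theta,Q)\,\lambda(\ddd Q)$. By Tonelli's theorem, $d(\cdot,P)=0$ $m$-a.e.\ if and only if $d(\cdot,Q)=0$ $m$-a.e.\ for $\lambda$-a.e.\ $Q$. The initial condition holds under $P$ if and only if it holds under $\lambda$-a.e.\ $Q$. Finally, $\int f\dd P<\infty$ implies $\int f\dd Q<\infty$ for $\lambda$-a.e.\ $Q$.
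\end{proof}

\subsection{Laws with latest explosion and earliest branching}\label{sub:max}

Define a Borel map $\Lambda\colon\HH\to[-1,1]$ by
\[
\Lambda(P)\ceqq\int\big(e^{-\beta_P(z,w)}-e^{-\zeta_P(z,w)}\big)\dd P.
\]

\begin{lemma}\label{lem:max}
Let $\mu\in\PP(Z)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:x1} If $P,Q\in\HH_\mu$ and $Q\le cP$ for a constant $c$, then $\Lambda(Q)\le\Lambda(P)$.
\item\label{it:x2} Suppose that $P$ maximizes $\Lambda$ on a convex set $\KK\subset\HH_\mu$. Then for every $Q\in\KK$, $Q$-a.s.,
\[
\tau(x)\le\zeta_P(z,w),\qquad x=F_P(z,w)\text{ on }[0,\tau(x)\wedge\beta_P(z,w)).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:x1}: The two laws have the same $(z,w)$-marginal, so $K(Q,\cdot)\le cK(P,\cdot)$ a.e. Hence, a.e.,
\begin{equation}\label{eq:nested}
\supp K(Q,\cdot)\subset\supp K(P,\cdot),\qquad\zeta_Q\le\zeta_P,\qquad\beta_Q\ge\beta_P.
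\end{equation}

\ref{it:x2}: Let $R\ceqq\frac12(P+Q)\in\KK$. By \eqref{eq:nested}, $\zeta_P\le\zeta_R$ and $\beta_P\ge\beta_R$ a.e. Since $\Lambda(R)\le\Lambda(P)$, both inequalities are a.e.\ equalities. Together with the inclusion of the supports and the uniqueness in \eqref{eq:trunk}, this gives $F_P=F_R$ a.e. As $Q\le2R$, we have $x\in\supp K(R,z,w)$ $Q$-a.s. The claim now follows from \eqref{eq:trunk}.
\end{proof}

The next lemma removes the exceptional sets from the adaptedness of $F_P$.

\begin{lemma}\label{lem:exact}
Let $\G$ be a $\sigma$-algebra on $Z$ and let $F^0\colon Z\times\W\to\X$ be $\G\otimes\BB(\W)$-measurable. There is a non-anticipative $\G\otimes\BB(\W)$-measurable map $F$ with the following property. If $z$ is such that, for each rational $q>0$, $k_qF^0(z,\cdot)$ is $\wien$-a.s.\ equal to a Borel function of $w(\cdot\wedge q)$, then $F(z,\cdot)=F^0(z,\cdot)$ $\wien$-a.s.
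\end{lemma}
\begin{proof}
For rational $q>0$, let $\kappa_q(z,w)$ be the law of
\[
w'\mapsto k_qF^0\big(z,\,w(\cdot\wedge q)+w'((\cdot-q)^+)\big)
\]
under $\wien$, and put $F^q(z,w)\ceqq F_{\kappa_q(z,w)}$. This map is measurable by Lemma \ref{lem:trunk}. It has lifetime at most $q$ and depends on $w$ only through $w(\cdot\wedge q)$. For $z$ as in the statement, $\kappa_q(z,w)$ is a.s.\ the Dirac measure at $k_qF^0(z,w)$, so $F^q(z,\cdot)=k_qF^0(z,\cdot)$ a.s.

Call $q$ \emph{good} for $(z,w)$ if $k_rF^s(z,w)=F^r(z,w)$ for all rational $0<r<s\le q$. The paths $F^q(z,w)$ with good $q$ extend each other. Let $F(z,w)$ be their union, which is the empty path if no $q$ is good. Then $F$ is measurable, and $k_tF(z,w)$ is the union over the good $q\le t$. So $F$ is non-anticipative. For $z$ as in the statement, a.s.\ all $q$ are good and $F(z,w)=F^0(z,w)$.
\end{proof}

\subsection{Proof of the main results}\label{sub:proofs}

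\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
\leavevmode

\textbf{Step 1} (Construction, and proof of \ref{it:m1} and \ref{it:m2})

\noindent
Let $\KK$ be the set of countable convex combinations of elements of $\Sol_\mu$. Choose $R_n\in\KK$ with $\Lambda(R_n)\to\sup_\KK\Lambda$, and put $P\ceqq\sum_{n\ge1}2^{-n}R_n\in\KK$. By Lemma \ref{lem:max}\ref{it:x1}, $P$ maximizes $\Lambda$ on $\KK$. Put $\zeta\ceqq\zeta_P$ and $\beta\ceqq\beta_P$.

By Lemmas \ref{lem:trunk} and \ref{lem:comp}\ref{it:c1}, $(k_tF_P,\zeta\wedge t,\beta\wedge t)$ is a.e.\ equal to a Borel function of $(z,w(\cdot\wedge t))$. Thus $\zeta(\eta)$ and $\beta(\eta)$ are stopping times of the filtration of $\eta$. By Fubini's theorem and Lemma \ref{lem:exact}, there is a non-anticipative Borel map $F$ with $F=F_P$ a.e. This proves \ref{it:m1}, and Lemma \ref{lem:max}\ref{it:x2} gives \ref{it:m2}.

\smallskip
\textbf{Step 2} (Proof of \ref{it:m3}, and uniqueness)

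\noindent
Write $P=\sum_ic_iP_i$ with $c_i>0$ and $P_i\in\Sol_\mu$. Then $K(P,\cdot)=\sum_ic_iK(P_i,\cdot)$ a.e. Apply Lemma \ref{lem:comp}\ref{it:c3} to a sequence in which each $P_i$ occurs infinitely often. The resulting $u_n$ are weak solutions, by Lemma \ref{lem:tests}\ref{it:t1}. An infinite i.i.d.\ sample from a measure on a Polish space is a.s.\ a dense subset of its support. Conditioning on $\eta$, we find that the closure of $\{u_n:n\in\N\}$ is a.s.\ equal to $\supp K(P,\eta)$. This gives the identities in \ref{it:m3}. By Theorem \ref{th:rep}\ref{it:r2} and Lemma \ref{lem:tests}\ref{it:t1}, we may pass to a basis with the representation property.

Let $(F',\zeta',\beta')$ be any triple that satisfies \ref{it:m2} and $\tau(F')=\zeta'\wedge\beta'$ a.e. Applying \ref{it:m2} to the $u_n$ gives $\tau(u_n)\le\zeta'(\eta)$ and $\spr(u_n,u_{n'})\ge\beta'(\eta)$. Hence
\begin{equation}\label{eq:compare}
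\zeta\le\zeta',\qquad\beta\ge\beta'\qquad\text{a.e.}
\end{equation}
If both are equalities, then $F=F'$ a.e., because at each time $t<\zeta(\eta)\wedge\beta(\eta)$ some $u_n$ is alive. Uniqueness follows by symmetry.

\smallskip
\textbf{Step 3} (Proof of \ref{it:m4})

\noindent
We work on the basis of \ref{it:m3}. Outside an $m$-null set of $\theta$, a.s.\ no $u_n$ fails test $\theta$. Fix such a $\theta$. Almost surely on $\{t_\theta<\tau(F(\eta))\}$, there is an $n$ with $\tau(u_n)>t_\theta$, and then $u_n=F(\eta)$ on $[0,t_\theta]$ by \ref{it:m2}. By Lemma \ref{lem:tests}\ref{it:t2}, $F(\eta)$ fails test $\theta$ with probability zero. The initial condition is inherited from the $u_n$ in the same way. Thus $\law(F(\eta),\eta)\in\Sol$. On any other basis with initial law $\mu$, $F(\eta)$ is adapted and $(F(\eta),\eta)$ has this same law, so Lemma \ref{lem:tests}\ref{it:t1} applies.

\smallskip
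\textbf{Step 4} (The equivalences)

\noindent
\ref{it:a}$\Rightarrow$\ref{it:d}: This follows from \ref{it:m3}, and it uses pathwise uniqueness only on a basis with the representation property.

\ref{it:d}$\Rightarrow$\ref{it:c}: By \ref{it:m2}, every solution is a killing of $F(\eta)$. If $\cond$ is local, we conclude by \ref{it:m4}. If $\cond$ is global, every solution equals $F(\eta)$. Since one exists, $\law(F(\eta),\eta)\in\Sol$, and we conclude as in Step 3.

\ref{it:c}$\Rightarrow$\ref{it:b}: Let $P^*\ceqq\law(F(\eta),\eta)$. Then $Q\preceq P^*$ for all $Q\in\Sol_\mu$, which gives joint weak uniqueness. Suppose that also $P^*\preceq Q$. Then $\int e^{-\tau(x)}\dd Q\le\int e^{-\tau(x)}\dd P^*$. Under $Q$, the path $x$ is a killing of $F(z,w)$, so this forces $x=F(z,w)$ $Q$-a.s. Thus $Q=P^*$, and $F(\eta)$ is maximal.

\ref{it:b}$\Rightarrow$\ref{it:a}: Let $G(\eta)$ be a maximal strong solution, let $P^*\ceqq\law(G(\eta),\eta)$, and let $Q\in\Sol_\mu$. Choose $R\in\Sol_\mu$ with $P^*\preceq R$ and $Q\preceq R$. Maximality gives $R=P^*$. Hence $x=k_{\tau(x)}G(z,w)$ $Q$-a.s. So any two solutions on one basis are killings of $G(\eta)$, and they never separate.
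\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:universal}}]
Write $\Sol_z\ceqq\Sol_{\delta_z}$. By Lemma \ref{lem:tests}\ref{it:t3}, each $\Sol_z$ is convex and $\{(z,P):P\in\Sol_z\}$ is Borel. In particular, $Z_*\ceqq\{z:\Sol_z\ne\varnothing\}$ is analytic.

\smallskip
\textbf{Step 1} (A measurable choice of maximizers)

\noindent
Enumerate the rationals as $(q_i)$ with $q_1=-2$. By \ref{A:JvN}, the Borel set $\{(z,P):P\in\Sol_z,\ \Lambda(P)>q_i\}$ has an $\A$-measurable selection $z\mapsto P^i_z$, defined on its projection. For $i=1$ the projection is $Z_*$. We extend the other selections to $Z_*$ by $P_z^1$. For $z\in Z_*$, put
\[
P_z\ceqq c(z)\sum_{i\ge1}\frac{2^{-i}}{1+\int f\dd P_z^i}\,P_z^i,
\]
where $c(z)$ normalizes the total mass. Then $P_z\in\Sol_z$ by Lemma \ref{lem:tests}\ref{it:t3}, and $P_z$ maximizes $\Lambda$ on $\Sol_z$ by Lemma \ref{lem:max}\ref{it:x1}. For $z\notin Z_*$, let $P_z\in\HH_{\delta_z}$ be the law under which $x$ is the empty path. Define
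\[
(F^0,\zeta,\beta)(z,w)\ceqq(F_{P_z},\zeta_{P_z},\beta_{P_z})(z,w).
\]
This triple is $\A\otimes\BB(\W)$-measurable. Let $F$ be the map obtained from $F^0$ by Lemma \ref{lem:exact}. By Lemmas \ref{lem:trunk} and \ref{lem:comp}\ref{it:c1}, $F(z,\cdot)=F^0(z,\cdot)$ a.s.\ for every $z$.

\smallskip
\textbf{Step 2} (Proof of \ref{it:u1})

\noindent
Suppose that $\Sol_\mu\neq\varnothing$, and denote the triple of Theorem \ref{th:main} by $(F^\mu,\zeta^\mu,\beta^\mu)$. Note that $z\mapsto P_z$ is Borel on a Borel set of full $\mu$-measure, by \ref{A:JvN}. Let $Q\in\Sol_\mu$, and let $Q_z$ be its conditional law given $z$. By Lemmas \ref{lem:comp}\ref{it:c2} and \ref{lem:tests}\ref{it:t3}, $Q_z\in\Sol_z$ for $\mu$-a.e.\ $z$. In particular, $\mu(Z_*)=1$. Applying Lemma \ref{lem:max}\ref{it:x2} to each $\Sol_z$ and integrating, we see that $(F,\zeta,\beta)$ satisfies Theorem \ref{th:main}\ref{it:m2} for the initial law $\mu$. By \eqref{eq:compare}, $\zeta^\mu\le\zeta$ and $\beta^\mu\ge\beta$ a.e.

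For the reverse inequalities we cannot use $\int P_z\,\mu(\ddd z)$, as it may violate the moment condition. Instead, fix $Q\in\Sol_\mu$, put $Z_n\ceqq\{z\in Z_*:\int f\dd P_z\le n\}$ for $n\ge1$, and let
\[
Q^n\ceqq\int_{Z_n}P_z\,\mu(\ddd z)+\int_{Z\setminus Z_n}Q_z\,\mu(\ddd z).
\]
Then $Q^n\in\Sol_\mu$ by Lemma \ref{lem:tests}\ref{it:t3}. Theorem \ref{th:main}\ref{it:m2} and \eqref{eq:ess} give $\zeta_{Q^n}\le\zeta^\mu$ and $\beta_{Q^n}\ge\beta^\mu$ a.e. On $Z_n\times\W$ we have $K(Q^n,z,w)=K(P_z,z,w)$ a.e., so that $\zeta_{Q^n}=\zeta$ and $\beta_{Q^n}=\beta$ there. Since $Z_n\uparrow Z_*$, it follows that $\zeta=\zeta^\mu$ and $\beta=\beta^\mu$ a.e. By the sentence following \eqref{eq:compare}, also $F=F^\mu$ a.e.

\smallskip
\textbf{Step 3} (Proof of \ref{it:u2})

\noindent
Suppose that \ref{it:a} holds for $\mu$. Then $\mu(Z_*)=1$ and $\beta=\infty$ $\mu\otimes\wien$-a.e. By Fubini's theorem, \ref{it:d} holds for $\delta_z$ for $\mu$-a.e.\ $z$. The integral of $f(F)$ is finite because $F(\eta)$ is a solution.

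Conversely, suppose that \ref{it:a} holds for $\delta_z$ for $\mu$-a.e.\ $z$. For these $z$, we have $\law(F(z,W),z,W)\in\Sol_z$ and $\beta(z,\cdot)=\infty$ a.s. If the integral of $f(F)$ is finite, then the $\mu$-mixture of these laws belongs to $\Sol_\mu$ by Lemma \ref{lem:tests}\ref{it:t3}. By \ref{it:u1}, condition \ref{it:d} holds for $\mu$.

\smallskip
\textbf{Step 4} (Proof of \ref{it:u3})

\noindent
It suffices to choose the maximizers $P_z$ in Step 1 so that $z\mapsto P_z$ is Borel on $Z_0$. If $\cond$ is global, then $\Sol_z$ has at most one element for $z\in Z_0$. By \ref{A:LS}, $Z_0\cap Z_*$ is Borel and this element is a Borel function of $z$.

Let $\cond$ be local, and fix $z\in Z_0$. We claim that $\Sol_z$ is compact. Let $\RR_z$ be the set of laws on $[0,\infty]\times\X\times\W$ under which the coordinates $(r,x,w)$ have the following two properties:
\begin{itemize}
\item $(x,w)$ has the same law as $(F(z,W),W)$,
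\item for every $t$, $\Delta_tw$ is independent of $(r\wedge t,k_tx,w(\cdot\wedge t))$.
\end{itemize}
The set $\RR_z$ is tight, since $[0,\infty]$ is compact and the other marginal is fixed. It is closed, since the independence can be written as in \eqref{eq:comp}. So $\RR_z$ is compact. The map $(r,x,w)\mapsto(k_rx,z,w)$ is continuous by Lemma \ref{lem:top}. It pushes $\RR_z$ into $\Sol_z$, because in a local class an adapted killing of a solution is a solution, by Lemma \ref{lem:tests}\ref{it:t2}. It pushes $\RR_z$ onto $\Sol_z$ by \ref{it:c}: for a solution $u$, take the law of $(\tau(u),F(z,W),W)$. This proves the claim.

The function $L(P)\ceqq\int e^{-\tau(x)}\dd P$ is continuous. By \ref{it:c}, its unique minimizer on $\Sol_z$ is $P_z^*\ceqq\law(F(z,W),z,W)$. For each $a\in\R$, the Borel set
\[
\{(z,P):z\in Z_0,\ P\in\Sol_z,\ L(P)\le a\}
\]
has compact sections. By \ref{A:AK}, its projection $\{z\in Z_0:L(P_z^*)\le a\}$ is Borel. Hence the graph of $z\mapsto P_z^*$, which is $\{(z,P):z\in Z_0,\ P\in\Sol_z,\ L(P)=L(P_z^*)\}$, is Borel. By \ref{A:LS}, the map itself is Borel. Finally, every $Q\in\Sol_z$ satisfies $\beta_Q=\infty$ and $\zeta_Q\le\zeta_{P_z^*}$ a.e. So $P_z^*$ maximizes $\Lambda$ on $\Sol_z$, and we may use it in place of $P_z$.
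\end{proof}

We can now remove the geometric hypotheses from \cite[Th.\ 3.1]{The}.

\begin{corollary}\label{cor:banach}
Consider the analytically strong or the mild solutions of Example \ref{ex:global}, in arbitrary separable Banach spaces $Y$ and $Z$. Require in addition that the integrands are stochastically integrable in the sense of Definition \ref{def:int}. Then Theorem \ref{th:main} remains true, and so does Theorem \ref{th:universal} if the underlying class is $\sigma$-finite.
\end{corollary}
\begin{proof}
A solution in the narrower sense is a solution of the underlying class. Conversely, by Theorem \ref{th:rep} and Lemma \ref{lem:tests}\ref{it:t1}, any sequence of solutions on one basis has the same joint law with $\eta$ as a sequence of solutions in the narrower sense. Hence $\Sol_\mu$ and the notions of Definition \ref{def:uniq} are unchanged. The solutions in Theorem \ref{th:main}\ref{it:m3} are solutions in the narrower sense, by Theorem \ref{th:rep}\ref{it:r1}. Lastly, if $F(\eta)$ is a solution, then it is one for the filtration of $\eta$, which has the representation property. Its integrands are therefore stochastically integrable for that filtration. The approximating elementary processes are also elementary for the larger filtration of the given basis.
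\end{proof}

\begin{remark}
For the classes of \cite{The}, the equivalence of \ref{it:a}, \ref{it:b} and \ref{it:c} is \cite[Th.\ 3.1]{The}. Assuming the usual conditions is no restriction, see \cite[Rem.\ 3.2]{The}. The measurability with respect to completed $\sigma$-algebras that is stated there follows from the non-anticipativity of $F$.
\end{remark}

For autonomous equations, it is enough to have information near time zero, for deterministic initial values.

\begin{corollary}\label{cor:autonomous}
In Example \ref{ex:local}, let $b(s,x)$ and $\sigma(s,x)$ depend only on $x(s)$. Suppose that for every deterministic initial value $z\in X$:
\begin{itemize}
\item some weak solution has positive lifetime with positive probability,
\item any two weak solutions on one basis satisfy $\spr(u,v)>0$ a.s.
\end{itemize}
Then there is a non-anticipative Borel map $F$ such that on every basis with $u_0\in X$ a.s., $u\ceqq F(\eta)$ is a solution that extends every weak solution. Almost surely, $\tau(u)>0$ and $u\notin\Adm$. Moreover, for every finite stopping time $\rho$,
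\begin{equation}\label{eq:restart}
u(\rho+\cdot)=F(u(\rho),\Delta_\rho W)\quad\text{a.s.\ on }\{\rho<\tau(u)\}.
\end{equation}
\end{corollary}

The statement $u\notin\Adm$ is a blow-up alternative: either $\tau(u)=\infty$, or one of the conditions in the definition of $\Adm$ fails on $[0,\tau(u)]$.

\begin{proof}
The equation and the conditions defining $\Adm$ are stable under shifts and concatenation. Let $v,v'$ be solutions on one basis, and suppose that the stopping time $\rho\ceqq\spr(v,v')$ is finite with positive probability. Conditionally on this event, $v(\rho+\cdot)$ and $v'(\rho+\cdot)$ are solutions for the filtration $(\F_{\rho+t})$ and the noise $\Delta_\rho W$. They have the same $X$-valued initial value, and their separation time is $0$. Conditioning on the initial value, by Lemmas \ref{lem:comp}\ref{it:c2} and \ref{lem:tests}\ref{it:t3}, contradicts the second hypothesis. So pathwise uniqueness holds. Theorem \ref{th:universal} with $Z_0=X$ gives $F$, which we define as the empty path for $z\notin X$. By the first hypothesis and Blumenthal's zero-one law, $\tau(F(z,\cdot))>0$ a.s.\ for all $z\in X$.

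Let $\rho\le\tau(u)$ be a finite stopping time and put $A\ceqq\{\rho>0,\ k_\rho u\in\Adm\}\in\F_\rho$. On $A$, let $v\ceqq F(u(\rho-),\Delta_\rho W)$. Since $\Delta_\rho W$ is independent of $\F_\rho$, we have $\tau(v)>0$ a.s.\ on $A$. The process that follows $k_\rho u$, and on $A$ continues with $v$, is a solution. Hence it is a killing of $u$. Taking $\rho=\tau(u)\wedge n$ shows that $\{\tau(u)\le n,\ u\in\Adm\}$ is a null set. For general $\rho$, it shows that $v$ is a killing of $u(\rho+\cdot)$ on $\{0<\rho<\tau(u)\}$. Conversely, $u(\rho+\cdot)$ is a solution on the shifted basis, and hence a killing of $v$. This proves \eqref{eq:restart}, which is trivial on $\{\rho=0\}$.
\end{proof}

\subsection{Sharpness}\label{sub:sharp}

In both examples $\sigma=0$, $T=\infty$ and $\B=C(\R_+;Z)$. The first uses a classical diagonal argument of descriptive set theory. It shows that `$\A$' cannot be replaced by `$\BB(Z)$' in Theorem \ref{th:universal}\ref{it:u1}, even if only initial values satisfying \ref{it:a} are considered.

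\begin{example}\label{ex:notBorel}
\emph{There is a Borel vector field $b$ on $\R^4$ such that no Borel map $F$ represents the analytically strong solution of $\ddd u=b(u)\dd t$ for all $z$ at which \ref{it:a} holds for $\delta_z$.}

Identify $\NN\ceqq\N^\N$ with the irrationals in $(0,1)$. Let $\mathcal U\subset\NN\times\NN^2$ be a closed set such that every closed subset of $\NN^2$ is a section $\mathcal U_a$ \cite[Th.\ 22.3]{Kec}. Put $R\ceqq\{(a,y):(a,a,y)\in\mathcal U\}$, a Borel subset of $\R^2$. Define
\[
b(a,c,h,l)\ceqq\Big(0,\ 1,\ h/c,\ \one_{\{(a,h/c)\notin R\}}\big(\one_{\{l\le0\}}-\one_{\{l>0\}}\big)\Big)\quad\text{for }c>0,
\]
and $b\ceqq(0,1,0,0)$ for $c\le0$. A solution path starting from $(a,0,0,0)$ has $c(t)=t$ and $h(t)=yt$ for some $y\in\R$. If $(a,y)\notin R$, then $(l^2)'\le0$ a.e., so $l=0$, which contradicts $|l'|=1$. Thus the solution paths are exactly $t\mapsto(a,t,yt,0)$ with $y\in R_a$. In particular, \ref{it:a} holds if $R_a$ is a singleton.

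Suppose that a Borel map $F$ as above exists. Take the third coordinate of $F((a,0,0,0),w)$ at time $1$, replace it by $0$ if it is undefined or outside $[0,1]$, and integrate over $w$. This gives a Borel map $\varphi\colon\NN\to\R$ with $\varphi(a)=y$ whenever $R_a=\{y\}$. Let $A_2$ be the set of $a$ for which $\varphi(a)$ lies in $\NN$ and has first entry $1$, and let $A_1\ceqq\NN\setminus A_2$. Being Borel, each $A_i$ is the image of a closed set $C_i\subset\NN$ under a continuous injection $p_i$ \cite[Th.\ 13.7]{Kec}. The set
\[
C\ceqq\{(p_i(y),(i,y_1,y_2,\ldots)):i\in\{1,2\},\ y\in C_i\}
\]
is closed in $\NN^2$. Each section $C_a$ consists of one point, and this point differs from $\varphi(a)$. Choose $a$ with $\mathcal U_a=C$. Then $R_a=C_a$, which contradicts the property of $\varphi$.
\end{example}

The second example shows that $\sigma$-finiteness cannot be omitted from Theorem \ref{th:universal}\ref{it:u1} and \ref{it:u2}.

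\begin{example}\label{ex:notsigma}
\emph{Consider analytically weak solutions with $D=Z^*$, or mild solutions with the test imposed almost surely for every $t$. For either notion there is an equation in a Hilbert space for which \ref{it:a} holds for every $\delta_z$, while pathwise uniqueness fails for some $\mu$.}

Let $H\ceqq L^2(0,1)$ and $Z\ceqq\R\times\R\times H$. For a path $x=(a,c,h)$, put
\[
b(t,x)\ceqq\one_{\{c(0)=0\}}\big(0,\ c(t)/t,\ \one_{\{c(t)\ne0\}}\,g(t,a(0))\big),
\]
with $g$ chosen below. In the mild case, $S$ acts as the identity on $\R\times\R$. If $c(0)\ne0$, the drift vanishes. If $c(0)=0$, then any solution has $c(t)=yt$ for a random $y\in\R$. The choice $y=0$ makes the drift vanish and gives a solution. We arrange that $y=0$ a.s.\ is forced when the initial value is deterministic, whereas $y=1$ also gives a solution when $u_0=(a,0,0)$ with $a$ uniformly distributed on $(0,1)$.

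\emph{Analytically weak solutions.} Let $J_n(a)$ be the dyadic interval of length $2^{-n}$ containing the fractional part of $a$, and let $v_n(a)\ceqq n^{-2}2^n\one_{J_n(a)}\in H$. Choose step functions $r_n$ supported in $(2^{-n},2^{1-n})$ with
\[
\int|r_n|\dd s=1,\qquad\int r_n\dd s=0,\qquad\sup_t\Big|\int_0^tr_n\dd s\Big|\le2^{-n}.
\]
Put $g(t,a)\ceqq\sum_{n\ge1}r_n(t)v_n(a)$. For $v\in H$,
\begin{equation}\label{eq:sum}
\int_0^\infty|\la g(t,a),v\ra|\dd t=\int_0^1|\la g(t,a),v\ra|\dd t=\sum_n|\la v_n(a),v\ra|.
\end{equation}
The norms $\|v_n(a)\|=n^{-2}2^{n/2}$ are unbounded. By the uniform boundedness principle, for every fixed $a$ there is a $v$ for which \eqref{eq:sum} is infinite. The integrability condition for this one functional forces $y=0$ a.s.

On the other hand, for fixed $v$, the integral of \eqref{eq:sum} over $a\in(0,1)$ is at most $\sum_nn^{-2}\|v\|_{L^1}<\infty$. The series $h(t)\ceqq\sum_nv_n(a)\int_0^tr_n\dd s$ converges uniformly in $H$, and $\la h(t),v\ra=\int_0^t\la g(s,a),v\ra\dd s$ for all $t$ whenever \eqref{eq:sum} is finite. So for uniformly distributed $a$, the process $(a,t,h(t))$ is a second solution.

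\emph{Mild solutions.} Let $(h_n)$ be an orthonormal basis of $H$, let $S(t,s)h_n\ceqq e^{-2^n(t-s)}h_n$, and put
\[
g(t,a)\ceqq\sum_{n\ge1}\frac{2^n}{n}\one_{(2^{-n},2^{1-n})}(t_a-t)\,h_n,\qquad t_a\ceqq1+|a|.
\]
Consider $\int_0^t\|S(t,s)g(s,a)\|\dd s$. For $t<t_a$ it is finite, as only finitely many terms contribute. For $t>t_a$ it is at most $\sum_nn^{-1}e^{-2^n(t-t_a)}<\infty$. For $t=t_a$ it is at least $e^{-2}\sum_nn^{-1}=\infty$. For deterministic $a$, the test at time $t_a$ therefore forces $y=0$ a.s.

Define $h(t)\ceqq\int_0^tS(t,s)g(s,a)\dd s$ coordinatewise. Its $n$-th coordinate is continuous and bounded by $1/n$, so $h$ is continuous in $H$. If $a$ is uniformly distributed, then $\P(t_a=t)=0$ for every $t$. Hence $(a,t,h(t))$ is a second solution.
\end{example}

\appendix
\section{Measure theory}\label{app}

Let $E$ and $E'$ be Polish spaces. We use the following results from \cite{Kec}.
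\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A:LS} (Lusin--Souslin, \cite[14.12, 15.2]{Kec}.) An injective Borel map from a Borel subset of $E$ into $E'$ has a Borel image and a Borel inverse. A map with a Borel graph is Borel.
\item\label{A:JvN} (Jankov--von Neumann and Lusin, \cite[18.1, 21.10]{Kec}.) A Borel set $R\subset E\times E'$ has a selection, defined on the projection of $R$ to $E$, that is measurable for the $\sigma$-algebra generated by the analytic sets. All sets in this $\sigma$-algebra are universally measurable.
\item\label{A:AK} (Arsenin--Kunugui, \cite[18.18]{Kec}.) If all sections $R_a$, $a\in E$, of a Borel set $R\subset E\times E'$ are $\sigma$-compact, then the projection of $R$ to $E$ is Borel.
\end{enumerate}
We also use that $(a,P)\mapsto\int\phi(a,\cdot)\dd P$ is Borel for every non-negative Borel function $\phi$ \cite[17.25]{Kec}. The last two lemmas are well known, and we include their short proofs.

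\begin{lemma}\label{lem:kernel}
There is a Borel map $K\colon\PP(E\times E')\times E'\to\PP(E)$ such that for every $P$, $K(P,\cdot)$ is a conditional law of the first coordinate given the second.
\end{lemma}
\begin{proof}
Take a refining sequence of finite Borel partitions that generates $\BB(E')$. Let $K_n(P,y)$ be the conditional law of the first coordinate, given that the second lies in the cell of the $n$-th partition containing $y$. Let $K(P,y)$ be the weak limit of $K_n(P,y)$. Where either is undefined, use a fixed measure. Then $K$ is Borel. Martingale convergence, applied to a countable convergence determining class of functions, shows that $K(P,\cdot)$ agrees a.e.\ with any regular conditional law.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $\phi\colon E\to E'$ and $\psi\colon E\to E''$ be Borel maps between non-empty Polish spaces. If $\psi$ is constant on the fibres of $\phi$, then $\psi=\chi\circ\phi$ for a Borel map $\chi\colon E'\to E''$.
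\end{lemma}
\begin{proof}
For $G\in\BB(E'')$, the analytic sets $\phi(\psi^{-1}(G))$ and $\phi(\psi^{-1}(G^c))$ are disjoint. By Lusin's separation theorem \cite[14.7]{Kec}, some Borel set contains the first and misses the second. Hence $\psi$ is $\sigma(\phi)$-measurable, and the Doob--Dynkin lemma applies.
\end{proof}

\end{document}
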